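\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\mt}{\widetilde M}
\newcommand{\nt}{\widetilde N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cs}{\mathcal W^{cs}}
\newcommand{\cu}{\mathcal W^{cu}}
\newcommand{\lcs}{\mathcal L^{cs}}
\newcommand{\lcu}{\mathcal L^{cu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}

\title{Divergence of strong leaves and collapsed Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

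\begin{document}

\begin{abstract}
Fenley and Potrie proved that every partially hyperbolic diffeomorphism of a closed hyperbolic 3-manifold is a collapsed Anosov flow, and hence that the manifold carries an Anosov flow. We give a short proof, starting as they do from the dichotomy of Barthelm\'e, Fenley, Frankel and Potrie. The main step is one application of the Morse lemma in $\mathbb H^3$, which shows that the stable and unstable leaves through a point diverge from each other. The method also proves their theorem on Seifert manifolds with pseudo-Anosov action in the base.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected 3-manifold. We call a diffeomorphism $f$ of $M$ \emph{partially hyperbolic} when $TM$ is the sum of three continuous $Df$-invariant line fields $E^s,E^c,E^u$ such that, for some $n>0$ and at every point,
\[
\|Df^n|_{E^s}\|<\min\{1,\|Df^n|_{E^c}\|\},\qquad \|Df^n|_{E^u}\|>\max\{1,\|Df^n|_{E^c}\|\}.
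\]
The time-one map of an Anosov flow is the basic example. A conjecture of Pujals \cite{BW} proposed to classify these maps by comparison with Anosov systems. Its original form is false \cite{BGHP}, but on hyperbolic manifolds an Anosov flow is always present.

\begin{thmintro}[Fenley--Potrie \cite{FP}]\label{teoA}
Every closed hyperbolic 3-manifold which supports a partially hyperbolic diffeomorphism supports an Anosov flow.
\end{thmintro}

The purpose of this paper is to give a simpler proof of this theorem, and of the two classification theorems which accompany it in \cite{FP}.

\subsection{Collapsed Anosov flows}
A \emph{self orbit equivalence} of a flow is a homeomorphism which permutes its oriented orbits.

\begin{defi}[\cite{BFP}]\label{d.caf}
The map $f$ is a \emph{collapsed Anosov flow} if $f\circ h=h\circ\beta$, where $\beta$ is a self orbit equivalence of a topological Anosov flow $\phi_t$ on $M$, and $h:M\to M$ is continuous, homotopic to the identity, and has a nonzero derivative in $E^c$ along the orbits of $\phi_t$.
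\end{defi}

The maps $h$ constructed here lift to maps of the universal cover $\mt$ which send each orbit injectively onto a $C^1$ curve tangent to $E^c$.

\subsection{Statements}

\begin{thmintro}[\cite{FP}]\label{teoB}
Every partially hyperbolic diffeomorphism of a closed hyperbolic 3-manifold is a collapsed Anosov flow.
\end{thmintro}

\begin{thmintro}[\cite{FP}]\label{teoC}
A partially hyperbolic diffeomorphism of a closed Seifert manifold with hyperbolic base is a collapsed Anosov flow whenever its action on the base is pseudo-Anosov.
\end{thmintro}

Neither statement assumes transitivity or orientability, and neither involves a cover or an iterate. By \cite{BFFP2}, in the setting of Theorem \ref{teoB} either an iterate of $f$ is a variable time map of a topological Anosov flow, or $f$ is a \emph{double translation} (Theorem \ref{t.dich}). The second case, which does occur \cite[Appendix B]{BM}, was left open in \cite{BFFP2} and is the subject of \cite{FP}.

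We deduce both theorems from one criterion. Write $s(z)$ and $u(z)$ for the strong stable and strong unstable leaves of $z\in\mt$, and $d$ for the distance in $\mt$.

\begin{defi}\label{d.div}
The \emph{strong leaves of $f$ diverge} if for every $r>0$ there is $R=R(r)$ such that, for all $z\in\mt$,
\[
p\in s(z),\quad q\in u(z),\quad d(p,q)\le r\qquad\Longrightarrow\qquad d(z,p),\ d(z,q)\le R .
\]
\end{defi}

Let $G$ be the group of all lifts to $\mt$ of the maps $f^n$, $n\in\mathbb Z$. Let $G_0<G$ be a subgroup of finite index which preserves orientations of the three bundles. We call a $G_0$-invariant branching foliation of $\mt$ (see \S\ref{ss.bran}) \emph{translated} if its leaf space is a line on which some central element of $G_0$ acts without fixed points.

\begin{thmintro}\label{teoD}
Let $f:M\to M$ be partially hyperbolic, with $\pi_1(M)$ not virtually solvable. Suppose that its strong leaves diverge and that, for some $G_0$, there are translated branching foliations tangent to $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. Then $f$ is a collapsed Anosov flow. The flow can be taken to be a smooth transitive Anosov flow, whose weak leaves are mapped by $h$ onto the leaves of the branching foliations.
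\end{thmintro}

\subsection{Idea of proof}
In a double translation, a lift $F$ of an iterate of $f$ moves points a bounded distance and pushes them across the center stable leaves at a definite rate. Its orbits are therefore quasigeodesics of $\mathbb H^3$. For $z,p,q$ as in Definition \ref{d.div}, the past of $q$ followed by the future of $p$ is also a quasigeodesic, and it has the same endpoints as the orbit of $z$. The Morse lemma then bounds $d(z,p)$.

Now let $z$ lie on a center arc whose endpoints are close in $\mt$. The leaf $s(z)$ separates these endpoints in a center stable leaf, and $u(z)$ separates them in a center unstable leaf. So both strong leaves pass near the endpoints, and divergence forces $z$ to be near them too. It follows that the center leaf space is Hausdorff.

What remains is mostly one-dimensional dynamics. The center leaf space is a diagonal strip in $\R^2$, and minimality of the action on $\R$ makes the center flow expansive. Density of its periodic orbits gives uniqueness of the branching foliations, which removes the cover and the iterate.

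\subsection{Context and comments}
The proof in \cite{FP} uses hyperbolic metrics on the leaves, the universal circle, and a regulating pseudo-Anosov flow. It shows successively that center rays land, that they have small visual measure, that the two ends of a center leaf are distinct, that the center leaf space is Hausdorff, and that center leaves are leafwise quasigeodesics. It then applies \cite[Theorems B and D]{BFP}. We need none of these tools or intermediate theorems, except for the Hausdorff property, which is proved by the argument above.

Fenley and Potrie later found a second route, through the geometry of arbitrary pairs of transverse foliations \cite{FP2,FP3,FP4}. It is independent of \cite{BFFP2} and covers the chain transitive diffeomorphisms of all 3-manifolds whose fundamental group grows exponentially. An extension with Hammerlindl, removing transitivity, is announced in \cite{FP4}. That route is much more general than ours. It requires a detailed study of non-separated leaves, and again passes through leafwise quasigeodesics and \cite{BFP}.

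Several ideas below are borrowed. That orbits crossing a fibration or a uniform foliation at a definite rate are quasigeodesics goes back to Zeghib \cite{Zeg} and Thurston \cite{Thu}. The estimate in \S\ref{s.seifert} is the one behind Handel's global shadowing \cite{Han}. The strip is the picture of Barbot \cite{Bar} and Fenley \cite{Fen} for skewed Anosov flows. The map to the product of the leaf spaces, and the alternative between a product and a strip, appear for transverse foliations in \cite{BaFP}. The growth argument in Proposition \ref{p.min} is the one used in \cite{HaPS,BFFP2,FP}, and the use of the Poincar\'e--Bendixson theorem in \S\ref{s.unique} is close to the exclusion of Reeb annuli in \cite{FP2}. Removing finite covers by means of a uniqueness theorem is the strategy of \cite{BFFP2,FP}. What is new, to our knowledge, is the divergence property and its use, together with the short proofs of expansivity and uniqueness.

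\subsection{Organization and dependence on previous works}
Section \ref{s.prelim} states the background results, and \S\S\ref{s.hausdorff}--\ref{s.caf} prove Theorem \ref{teoD}. Its hypotheses are checked in \S\ref{s.hyp} and \S\ref{s.seifert}, which can be read directly after \S\ref{s.prelim}. Like \cite{FP}, we take as given the dichotomy of \cite{BFFP2} for hyperbolic manifolds and the horizontality theorem of \cite{HaPS} for Seifert manifolds. No result of \cite{FP,FP2,FP3,FP4,BFP,BaFP} is used in the proofs.

\section{Preliminaries}\label{s.prelim}

From now on $\pi_1(M)$ is not virtually solvable. Given $G_0$, we put $\Gamma=G_0\cap\pi_1(M)$ and choose $F\in G_0$ lifting a positive iterate of $f$. The group $\Gamma$ is normal in $G_0$ and acts cocompactly by isometries on $\mt$.

\subsection{Branching foliations}\label{ss.bran}
A center stable \emph{branching foliation} $\cs$ is a $G_0$-invariant family of properly embedded planes tangent to $E^{cs}$ which covers $\mt$, is closed under limits, and has no topological crossings. Distinct leaves may merge. Burago and Ivanov \cite{BI} proved that such families exist and are well approximated by foliations. We include the latter property in the definition, but use it only through the facts listed below.

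The leaves form a simply connected 1-manifold $\lcs$, whose orientation is preserved by $G_0$. In this paper $\lcs\cong\R$, and $L_x$ denotes the leaf corresponding to $x\in\lcs$. The notation for $E^{cu}$ is $\cu$, $\lcu$ and $U_y$. Every statement about $\cs$ has a counterpart for $\cu$, obtained by inverting $f$. A \emph{center leaf} is a component of some $L_x\cap U_y$. The following facts are standard, see \cite[\S3]{BFFP2}.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Each $L_x$ is a union of stable leaves, and meets a curve transverse to $E^{cs}$ at most once. Its quotient by its stabilizer in $\Gamma$ is not compact.
\item\label{W2} The leaves through a point $p$ form a compact interval of $\lcs$. Those meeting a short open transversal through $p$ form an open interval, which includes all leaves passing near $p$. Each of them crosses a small box around $p$ in a single graph, which depends continuously and monotonically on $x$. In particular $\{(p,x):p\in L_x\}$ projects properly to $\mt$, and is compact modulo $\Gamma$.
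\end{enumerate}
They have two consequences.
\begin{enumerate}[label=(W\arabic*),start=3]
\item\label{W3} Stable, unstable and center leaves are properly embedded lines. They meet a given compact set in sets of uniformly bounded length.
\item\label{W4} For each $r$ there is $r'$ such that two points of a leaf $L_x$ at distance at most $r$ in $\mt$ are joined in $L_x$ by a path of diameter at most $r'$.
\end{enumerate}
Indeed, by \ref{W1} and \ref{W2} the curves in \ref{W3} pass through a small box at most once, and a line field on a plane has no closed integral curve. For \ref{W4}, the triples $(p,q,x)$ in question form a compact set modulo $\Gamma$, and a path in a leaf can be pushed to the nearby leaves.

\subsection{Heights}
Let $\cs$ be translated by a central element $Z\in G_0$. Choose a coordinate $\theta:\lcs\to\R$, the \emph{height}, with $\theta(Zx)=\theta(x)+1$. Since elements of $G_0$ commute with $Z$, they change differences of heights by less than $1$.

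\begin{lemma}\label{l.height}
There are constants $C$ and $k$ with the following properties.
\begin{enumerate}
\item If $p\in L_x$ and $p'\in L_{x'}$, then $|\theta(x)-\theta(x')|\le C(d(p,p')+1)$.
\item If $L_x$ and $L_{x'}$ meet the same unstable leaf, then $|\theta(x)-\theta(x')|\le k$.
\item If $p,z\in L_x$ and $d(p,Z^nz)\le r$ for some $n$, then $d(p,z)$ is bounded in terms of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d(p,p')\le 1$, move $p$ into a fixed compact set by $\Gamma$ and use \ref{W2}. Subdividing a geodesic gives (i). For (ii), apply a negative power of $F$ which makes the unstable arc between the two leaves shorter than $1$, and use (i). In (iii) we have $|n|\le C(r+1)$ by (i), and $Z$ moves points a bounded distance because it commutes with $\Gamma$.
\end{proof}

\subsection{Flows, cellular maps and actions on the line}\label{ss.cited}
A nonsingular continuous flow on a closed 3-manifold is \emph{topological Anosov} if the stable and unstable sets of its orbits form two transverse foliations, its weak foliations. In Definition \ref{d.caf} and Theorem \ref{t.dich} the flow is also required to be generated by a continuous vector field. A flow is \emph{expansive} if for every $\eps>0$ there is $\delta>0$ such that two points whose orbits stay $\delta$-close for all time, after reparametrization, lie on an orbit segment of duration less than $\eps$.

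\begin{teo}[Inaba--Matsumoto \cite{IM}, Paternain \cite{Pat}]\label{t.IM}
A nonsingular expansive flow on a closed 3-manifold is pseudo-Anosov. That is, its stable and unstable sets form transverse foliations, except along finitely many periodic orbits where they have $m\ge3$ prongs.
\end{teo}

Such a flow has periodic orbits. At each of them the local stable and unstable sets of the return map are stars of $m\ge2$ arcs, and $m=2$ means that the orbit is not singular.

\begin{teo}[Shannon \cite{Sha}]\label{t.shannon}
A transitive topological Anosov flow on a closed 3-manifold is orbit equivalent to a smooth Anosov flow. In particular its periodic orbits are dense.
\end{teo}

A subset of a 3-manifold is \emph{cellular} if it is the intersection of a sequence of closed 3-balls, each contained in the interior of the preceding one.

\begin{teo}[Armentrout \cite{Arm}]\label{t.arm}
A continuous surjection between closed 3-manifolds whose fibers are cellular is a uniform limit of homeomorphisms.
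\end{teo}

We also use two classical facts about groups of increasing homeomorphisms of $\R$, see \cite[Chapter 2]{Nav}. A finitely generated group has either a closed discrete orbit or a unique minimal set. A group acting freely is abelian, and if it also acts minimally then it is conjugate to a group of translations (H\"older's theorem).

\section{The center leaf space is Hausdorff}\label{s.hausdorff}

In \S\S\ref{s.hausdorff}--\ref{s.caf} we assume the hypotheses of Theorem \ref{teoD}, and $\cs,\cu$ is any pair of translated branching foliations.

\subsection{The center flow}
To separate the leaves which merge, consider
\[
\nt=\{(p,x,y)\in\mt\times\lcs\times\lcu:\ p\in L_x\cap U_y\},
\]
with the $G_0$-equivariant maps $\pr(p,x,y)=p$ and $D(p,x,y)=(x,y)$.

Near $p_0\in\mt$ take a smooth coordinate $t$, vanishing at $p_0$, whose levels are transverse to $E^c$. By \ref{W2} there are open intervals of $\lcs$ and $\lcu$, containing all leaves through $p_0$, for which the graphs $L_x$ and $U_y$ meet in a single arc. This arc crosses each level $|t|<\eps$ at one point, which depends continuously on $(x,y,t)$. Thus $(x,y,t)$ is a chart of $\nt$. In this chart $\pr^{-1}(p_0)$ is a compact, possibly degenerate, rectangle in $\{t=0\}$.

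The map $\pr$ is proper and onto, with connected fibers. So $\nt$ is a connected 3-manifold, the surfaces $\{x=\mathrm{const}\}$ and $\{y=\mathrm{const}\}$ are connected, and $N_0=\nt/\Gamma$ is closed. We give $\nt$ a proper $\Gamma$-invariant distance. Moving $p$ at unit speed along $L_x\cap U_y$, in the positive direction of $E^c$, defines a continuous flow $\psi_t$ on $\nt$ and on $N_0$. We call it the \emph{center flow}.

\subsection{Center leaves do not come back}

\begin{prop}\label{p.proper}
For every $r$ there is $\ell(r)$ such that an arc of a center leaf whose endpoints are at distance at most $r$ has length at most $\ell(r)$.
\end{prop}

\begin{proof}
Let the arc lie in $L_x\cap U_y$, with endpoints $a,b$, and let $z$ be an interior point. The properly embedded line $s(z)\subset L_x$ crosses the arc exactly once, because it meets $U_y$ only at $z$. It therefore separates $a$ from $b$ in $L_x$. By \ref{W4} it contains a point $p$ with $d(a,p)\le r'$. In the same way $u(z)\subset U_y$ contains a point $q$ with $d(a,q)\le r'$. Divergence gives $d(z,p)\le R(2r')$. So the arc lies in the ball of radius $R(2r')+r'$ about $a$, and \ref{W3} and cocompactness bound its length.
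\end{proof}

\begin{cor}\label{c.connected}
Each nonempty intersection $L_x\cap U_y$ is a single center leaf.
\end{cor}

\begin{proof}
If $\xi_n\to\xi$ and $\psi_{t_n}(\xi_n)\to\xi'$ in $\nt$, then $(t_n)$ is bounded by Proposition \ref{p.proper}, so $\xi'$ is on the orbit of $\xi$. Hence the orbits in the surface $\{x=\mathrm{const}\}$ form a connected Hausdorff 1-manifold. The coordinate $y$ is a local homeomorphism from this manifold to $\R$, so it is injective.
\end{proof}

The orbit space of $\psi_t$ in $\nt$ is therefore the open set $\cO=D(\nt)\subset\lcs\times\lcu$. Its vertical and horizontal slices are nonempty open intervals. As $D$ is open, every compact subset of $\cO$ is contained in the image of a compact subset of $\nt$.

A point $o\in\cO$ is \emph{periodic} if its stabilizer in $\Gamma$ is nontrivial. The stabilizer is then infinite cyclic, and $o$ covers a closed orbit of $N_0$. Only finitely many lifts of a closed orbit meet a given compact set, so
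\begin{equation}\label{e.discrete}
\text{if $o$ is periodic, then $\Gamma o$ meets each compact subset of $\cO$ in a finite set.}
\end{equation}

\begin{lemma}\label{l.cyclic}
The stabilizer $H<\Gamma$ of a leaf $L_x$ is trivial or infinite cyclic.
\end{lemma}

\begin{proof}
The surface $L_x/H$ is not compact, so $H$ is a free group. If $H$ acts freely on the slice of $\cO$ over $x$, it is abelian by H\"older's theorem. Otherwise this slice contains a periodic point $o$. By \eqref{e.discrete} the orbit $Ho$ is closed and discrete in the slice. The stabilizer of $o$ preserves the order of this orbit, so it is the kernel of the action of $H$ on it. A free group with a nontrivial cyclic normal subgroup is cyclic.
\end{proof}

\section{The orbit space is a strip}\label{s.strip}

\subsection{Minimality}

\begin{prop}\label{p.min}
The group $\Gamma$ acts minimally on $\lcs$ and on $\lcu$.
\end{prop}

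\begin{proof}
By \ref{W2}, a closed discrete orbit in $\lcs$ would give a leaf with compact quotient. So there is a unique minimal set $\Lambda$, and uniqueness makes it $G_0$-invariant. Suppose that $\Lambda\neq\lcs$. The closed set $Y=\bigcup_{x\in\Lambda}L_x$ is not all of $\mt$, since it misses the points strictly between the two leaves bounding a gap of $\Lambda$.

Let $A$ be the union of the unstable leaves disjoint from $Y$. It is $G_0$-invariant, and it is closed because transverse intersections persist. It is also nonempty: take an unstable arc disjoint from $Y$, iterate it forward, and take a limit of $\Gamma$-translates of the midpoints.

The leaves through a point of $A$ lie in one gap $J$ of $\Lambda$, which is a locally constant function of the point. This splits $A$ into relatively open and closed sets $A_J$, each a union of unstable leaves. As $A/\Gamma$ is compact, the nonempty $A_J$ fall into finitely many $\Gamma$-orbits, and each is compact modulo its stabilizer. Fix one of them. It is preserved by some $P=\gamma F^n$ with $\gamma\in\Gamma$ and $n>0$. Its stabilizer in $\Gamma$ fixes the endpoints of $J$, so by Lemma \ref{l.cyclic} it has one generator $\sigma$, possibly trivial, and $P\sigma P^{-1}=\sigma^{\pm1}$.

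Write $A_J=\bigcup_j\sigma^jK$, where $K$ is compact and contains an unstable arc. For some $m$ we have $PK\subset\bigcup_{|j|\le m}\sigma^jK$, and hence $P^iK\subset\bigcup_{|j|\le im}\sigma^jK$ for all $i>0$. By \ref{W3}, the length of the arc grows at most linearly under $P$. But it grows exponentially, a contradiction.
\end{proof}

\subsection{The boundary of the orbit space}

\begin{lemma}\label{l.noproduct}
The set $\cO$ is not all of $\lcs\times\lcu$.
\end{lemma}

\begin{proof}
Suppose it is, and let $k$ be as in Lemma \ref{l.height} for both foliations. There is $C_1$ such that each point of $L_{x'}\cap U_{y'}$ is within $C_1$ of $L_x\cap U_y$ whenever the heights of $x,x'$, and those of $y,y'$, differ by at most $k$. Indeed, after moving that point into a fixed compact set by $\Gamma$, the pair $(x,y)$ lies in a fixed compact subset of $\cO$.

Parametrize a center leaf $c=L_x\cap U_y$ by arclength, and let $s$ be a stable leaf meeting it. Let $w\in s$ and $q\in u(w)$, and choose $U_{y'}\ni w$ and $L_{x'}\ni q$. Both $U_y$ and $U_{y'}$ meet $s$, and both $L_x$ and $L_{x'}$ meet $u(w)$. So $q\in L_{x'}\cap U_{y'}$ is within $C_1$ of a point $c(t(q))$. For any two such points, Proposition \ref{p.proper} gives
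\[
|t(q)-t(q')|\le\ell(r+2C_1)\quad\text{if }d(q,q')\le r.
\]
As $s$ is connected and unbounded, $t(s)$ has bounded gaps and is unbounded, say from above. Hence a ray $c([t_0,\infty))$ lies within some distance $C_2$ of $s$.

Let $R=R(C_1+C_2)$. Choose $w\in s$ with $t(w)>t_0+\ell(R+1+2C_1)$, and $q\in u(w)$ with $d(w,q)=R+1$. Then $t(q)>t_0$, so $q$ is within $C_1+C_2$ of $s=s(w)$. This contradicts divergence at $w$.
\end{proof}

Write the slice of $\cO$ over $x$ as $(\alpha(x),\omega(x))$. The maps $\alpha,\omega:\lcs\to\lcu\cup\{\pm\infty\}$ are $G_0$-equivariant.

\begin{prop}\label{p.strip}
Both $\alpha$ and $\omega$ are homeomorphisms from $\lcs$ to $\lcu$.
\end{prop}

\begin{proof}
The part of $\cO$ above a level $y$ is connected, since it is open and its horizontal slices are nonempty intervals. So its projection $\{\omega>y\}$ is a nonempty interval. These intervals are nested and permuted by $\Gamma$. None is bounded, because by minimality a bounded interval can be moved off itself. It follows that for $x_1<x_2<x_3$ the value $\omega(x_2)$ lies weakly between $\omega(x_1)$ and $\omega(x_3)$. Thus $\omega$ is monotone.

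The invariant interval $\{\omega=+\infty\}$ is empty or everything, by minimality. Suppose it is empty. Then $\omega$ has dense image, so it is continuous and onto. The points near which $\omega$ is constant form a proper open invariant set, which must be empty. So $\omega$ is a homeomorphism. Likewise $\alpha$ is either identically $-\infty$ or a homeomorphism.

By Lemma \ref{l.noproduct} one of the two maps, say $\alpha$, is finite. The difference between the heights of $y$ and $\alpha(x)$ is a continuous function on $\nt$ which $\Gamma$ changes by less than $1$. It is therefore bounded, and $\omega$ is finite as well.
\end{proof}

From now on we identify $\lcs$ with $\lcu=\R$ by means of $\alpha$. Then $G_0$ acts diagonally on
\begin{equation}\label{e.strip}
\cO=\{(x,y)\in\R^2:\ x<y<\tau(x)\},
\end{equation}
where $\tau=\omega\circ\alpha^{-1}$ is a homeomorphism of $\R$ which commutes with $G_0$. It has no fixed point, so it is increasing.

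\section{The center flow is Anosov}\label{s.anosov}

\begin{lemma}\label{l.contract}
There is an interval $[a,b]$, with $a<b$, which has a $\Gamma$-translate inside every nonempty open subset of $\R$.
\end{lemma}

\begin{proof}
Some $\gamma\in\Gamma$ acts nontrivially on $\R$ and has a fixed point. Otherwise, by H\"older's theorem, $\Gamma$ would act by translations in a suitable coordinate, and $y-x$ would be a continuous function on the compact manifold $N_0$ without a maximum. Take $[a,b]$ disjoint from the fixed set of $\gamma$. Its forward or backward iterates converge to a point, and by minimality this point can be moved into any open set.
\end{proof}

\begin{prop}\label{p.expansive}
The center flow on $N_0$ is expansive.
\end{prop}

\begin{proof}
Fix $y_1\in(a,b)$. By \eqref{e.strip}, the points $(x,y_1)$ with $\tau^{-1}(b)\le x\le a$ form a compact subset of $\cO$. So there is a compact set $K\subset\{y=y_1\}\subset\nt$ which meets the orbit $(x,y_1)$ whenever $\{x\}\times[a,b]\subset\cO$. Choose $\eta>0$ such that $a<y<b$ on the $\eta$-neighborhood of $K$.

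For $\xi=(p,x,y)\in\nt$ and $v\in\R$, let $S_v(\xi)=(s(p)\cap U_v,\,x,\,v)$ when the intersection is nonempty. By \ref{W2} this is defined and continuous in $(\xi,v)$ for $v$ near $y$, and $S_y(\xi)=\xi$. By cocompactness there is $\delta>0$ with the following property: if $\xi$ is $\delta$-close to $(p',x',y')$, then $S_v(\xi)$ is defined and $\eta$-close to $\xi$ for every $v$ between $y$ and $y'$.

Suppose that the orbit $(x,y)$ lies in the $\delta$-neighborhood of the orbit $(x',y')$, and that $y\neq y'$. After applying an element of $\Gamma$, we may assume that $[a,b]$ lies between $y$ and $y'$. Then $\{x\}\times[a,b]\subset\cO$, and $S_{y_1}$ maps the whole orbit $(x,y)$ into the orbit $(x,y_1)$. This map between two lines is continuous, injective by \ref{W1}, and proper because it moves points by less than $\eta$. So it is onto, and its image meets $K$. The choice of $\eta$ gives $a<y<b$, a contradiction.

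Hence $y=y'$. By symmetry $x=x'$ too, after decreasing $\delta$. Now two orbits of $N_0$ which stay close enough have lifts which stay $\delta$-close, and we have shown that these lifts coincide. Finally, the charts $(x,y,t)$ show that nearby points of one orbit of $\nt$ are joined by a short orbit segment.
\end{proof}

\begin{prop}\label{p.anosov}
The center flow on $N_0$ is a transitive topological Anosov flow. For a suitable orientation of $E^c$, its weak stable and weak unstable leaves lift to the surfaces $\{x=\mathrm{const}\}$ and $\{y=\mathrm{const}\}$ respectively. Periodic points are dense in $\cO$.
\end{prop}

\begin{proof}
Theorem \ref{t.IM} applies. Let $o=(x_0,y_0)$ be periodic. Its return map is $(x,y)\mapsto(\gamma x,\gamma y)$ for a generator $\gamma$ of its stabilizer. The local stable set of such a map is a product of two intervals, possibly degenerate. It is also a star of $m\ge2$ arcs. So $m=2$, and it is a vertical or horizontal segment. The same holds for the local unstable set. Thus no orbit is singular, and the flow is topological Anosov.

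The weak foliations induce two foliations of the plane $\cO$, whose leaves are properly embedded lines. By the above, the two leaves through $o$ are the vertical and horizontal slices. The translates of each of them are dense, by minimality. Any other leaf of the same foliation avoids these translates, so it is a slice parallel to them. Reversing $E^c$ if necessary, we get the second assertion.

Let $V,V'\subset\cO$ be open and nonempty. After translating each of them by $\Gamma$, there are points $(x_0,y)\in V$ and $(x,y_0)\in V'$. They lie on the stable and unstable leaves of $o$, so $\gamma^ny\to y_0$ and $\gamma^{-n}x\to x_0$. For large $n$ the point $(\gamma^{-n}x,y)$ is in $V$, and its image under $\gamma^n$ is in $V'$. So the flow is transitive. The last assertion follows from Theorem \ref{t.shannon}.
\end{proof}

\section{Uniqueness of the branching foliations}\label{s.unique}

\begin{prop}\label{p.unique}
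For the given $G_0$, there is only one translated branching foliation tangent to $E^{cs}$, and only one tangent to $E^{cu}$.
\end{prop}

\begin{proof}
Fix $\cu$, and let $\cs_1,\cs_2$ be translated. Applying \S\ref{s.strip} to each pair $(\cs_i,\cu)$ labels the leaves of $\cs_i$ equivariantly as $L^i_x$, with $x\in\lcu=\R$, and gives strips $\cO_i=\{x<y<\tau_i(x)\}$. The sets $\{\tau_1\ge\tau_2\}$ and $\{\tau_1\le\tau_2\}$ are closed and invariant, so one of them is $\R$. We may therefore assume that $\cO_2\subset\cO_1$. Each labeling is monotone with respect to the orientation of $E^u$.

\smallskip
\emph{Step 1: the two labelings increase in the same direction.}
Let $o=(x,y)\in\cO_1$ be periodic, with stabilizer $\langle\gamma\rangle$. Let $B$ be the set of points of $U_y$ which lie in some $L^1_{x_1}\cap L^2_{x_2}$ with $x\in[x_1,x_2]$, the endpoints being in either order.

We claim that $B$ has compact closure in the annulus $U_y/\langle\gamma\rangle$. Take a compact set $K$ with $\Gamma K=\mt$. The segments $[x_1,x_2]\times\{y'\}$ for which $L^1_{x_1}\cap L^2_{x_2}\cap U_{y'}$ meets $K$ fill a compact subset of $\cO_1$. By \eqref{e.discrete} this subset contains finitely many translates $g_1o,\dots,g_mo$. If $z\in B$ and $gz\in K$ with $g\in\Gamma$, then $go$ is one of them. Hence $B\subset\langle\gamma\rangle\bigcup_jg_j^{-1}K$, as claimed.

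Suppose the labelings increase in opposite directions. Take $z\in L^1_x\cap U_y$ and a leaf $L^2_{x_2}$ through $z$. If $x_2\le x$, the ray of $u(z)$ along which the first label increases is contained in $B$. If $x_2\ge x$, the other ray is. By the Poincar\'e--Bendixson theorem the annulus contains a closed unstable leaf. It projects to a closed unstable leaf in $M$, which is impossible.

\smallskip
\emph{Step 2: an unstable leaf $u$ meets $L^1_x$ if and only if it meets $L^2_x$.}
Let $u\subset U_y$. The labels of the leaves of $\cs_i$ which meet $u$ form an open interval $I_i\subset(\tau_1^{-1}(y),y)$. Let $z_n$ tend to one end of $u$, and let $b_i$ be the corresponding endpoint of $I_i$. By Step 1, the points $b_1,b_2$ both lie in $(\tau_1^{-1}(y),y]$ or both lie in $[\tau_1^{-1}(y),y)$. So if they are different, one of $(b_1,b_2)$ and $(b_2,b_1)$ belongs to $\cO_1$. Assume it is the first. In the other case one exchanges the factors below.

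Pass to a subsequence and choose $g_n\in\Gamma$ so that $g_nz_n$ converges to a point $z$. Let $A_i$ be a nondegenerate compact interval of labels of leaves of $\cs_i$ which cross the open unit unstable arc about $z$. For large $n$ these leaves also cross the unit unstable arc about $g_nz_n$. Since $z_n$ tends to the end of $u$, the intervals $g_n^{-1}A_i$ converge to $b_i$.

Thus the rectangles $g_n^{-1}(A_1\times A_2)$ converge to the point $(b_1,b_2)\in\cO_1$. In particular $A_1\times A_2\subset\cO_1$, and by Proposition \ref{p.anosov} it contains two distinct periodic points. By \eqref{e.discrete}, for large $n$ the map $g_n^{-1}$ sends both of them to $(b_1,b_2)$. This is absurd, so $I_1=I_2$.

\smallskip
\emph{Step 3: $L^1_x=L^2_x$.}
By Step 2, each $p\in L^1_x$ is joined to $L^2_x$ by a unique unstable arc. Its length is a continuous $\Gamma$-invariant function of $(p,x)$, so it is bounded. As $F$ permutes these arcs, they all have length zero. Hence $L^1_x\subset L^2_x$, and these properly embedded planes are equal.
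\end{proof}

\section{The collapsed Anosov flow property: Proof of Theorem D}\label{s.caf}

Replace $G_0$ by a finite index subgroup which is normal in $G$, and the central elements by suitable powers. For $g\in G$ the branching foliations $g\cs$ and $g\cu$ are again $G_0$-invariant and translated. By Proposition \ref{p.unique} they equal $\cs$ and $\cu$. So the whole group $G$ acts on $\nt$.

Each $g\in G$ induces a homeomorphism of $N_0$ which permutes the orbits and preserves each weak foliation. It preserves the direction of the flow, since otherwise it would exchange stable and unstable sets. Therefore $\psi_t$ descends to a transitive topological Anosov flow on $N=\nt/\pi_1(M)$, and $f$ induces a self orbit equivalence $f_N$ of this flow. The projection $\pr:N\to M$ satisfies
\[
f\circ\pr=\pr\circ f_N .
\]

The fibers of $\pr$ are rectangles in charts, so they are cellular. By Theorem \ref{t.arm}, $\pr$ is homotopic to a homeomorphism. By Theorem \ref{t.shannon}, $\psi_t$ is orbit equivalent to a smooth Anosov flow. Since a homeomorphism between closed smooth 3-manifolds is homotopic to a diffeomorphism \cite{Mun}, we obtain a smooth Anosov flow $\phi_t$ on $M$ and an orbit equivalence $e:M\to N$ such that $\pr\circ e$ is homotopic to the identity.

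The usual averaging makes $e$ differentiable along orbits. Write $e(\phi_tp)=\psi_{a(p,t)}(e(p))$, where $a$ is a continuous cocycle, increasing in $t$. Put $\bar e(p)=\psi_{\bar a(p,0)}(e(p))$, where $\bar a(p,t)=\int_t^{t+1}a(p,v)\,dv$. The cocycle identity gives
\[
\bar e(\phi_tp)=\psi_{\bar a(p,t)}(e(p)),\qquad \partial_t\bar a(p,t)=a(p,t+1)-a(p,t)>0 .
\]
So $\bar e$ is again an orbit equivalence, homotopic to $e$. The map $\pr$ sends orbits of $\psi_t$ to center leaves parametrized by arclength, and weak leaves onto leaves of $\cs$ and $\cu$. Hence $h=\pr\circ\bar e$ and $\beta=\bar e^{-1}\circ f_N\circ\bar e$ have all the required properties. \qed

\section{Hyperbolic manifolds: Proof of Theorems A and B}\label{s.hyp}

\subsection{The dichotomy}
A \emph{discretized Anosov flow} is a partially hyperbolic diffeomorphism of the form $p\mapsto\phi_{t(p)}(p)$, where $\phi_t$ is a topological Anosov flow and $t(p)$ is positive and continuous. The following is \cite[Theorems B and 2.4]{BFFP2}, which builds on \cite{BFFP1}.

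\begin{teo}\label{t.dich}
Let $f$ be a partially hyperbolic diffeomorphism of a closed hyperbolic 3-manifold $M$. One of the following holds.
\begin{enumerate}
\item An iterate of $f$ is a discretized Anosov flow.
\item \emph{(Double translation.)} An iterate of $f$ lifts to a diffeomorphism $f_0$ of a finite cover $M_0$ which preserves orientations of the bundles and a pair of branching foliations. Both leaf spaces are lines, and $f_0$ has a lift $F$ to $\mt$ which commutes with $\pi_1(M_0)$ and has no fixed point in either of them.
\end{enumerate}
\end{teo}

In case (ii) the branching foliations are translated, with $G_0=\pi_1(M_0)\times\langle F\rangle$ and $Z=F$.

\subsection{Divergence}

\begin{prop}\label{p.key}
The strong leaves of a double translation diverge.
\end{prop}

\begin{proof}
We use the hyperbolic metric, so that $\mt=\mathbb H^3$. Let $b$ bound the displacement of $F$. Given $p\in s(z)$ and $q\in u(z)$ with $d(p,q)\le r$, put
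\[
w_n=F^nq\quad(n<0),\qquad w_n=F^np\quad(n\ge0).
\]
Choose center stable leaves through $p$ and $q$. Their heights differ by at most $C(r+1)$, and $F$ raises heights by $1$. So Lemma \ref{l.height}(i) gives, for all $m$ and $n$,
\[
\frac{|m-n|}{C}-r-2\ \le\ d(w_m,w_n)\ \le\ b\,|m-n|+r .
\]
The same inequalities hold for the sequence $(F^nz)$. Both sequences are thus quasigeodesics, with constants depending only on $r$. They have the same endpoints, because $d(w_n,F^nz)\to0$ as $n\to\pm\infty$. By the Morse lemma \cite[III.H.1]{BH}, the distance from $p=w_0$ to some $F^nz$ is bounded in terms of $r$. Since $p$ and $z$ lie in a common center stable leaf, Lemma \ref{l.height}(iii) bounds $d(z,p)$, and hence $d(z,q)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{teoB}]
In case (ii) of Theorem \ref{t.dich}, apply Proposition \ref{p.key} and Theorem \ref{teoD}.

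In case (i), write $f^k(p)=\phi_{t(p)}(p)$. There are unique $f^k$-invariant foliations tangent to $E^{cs}$ and $E^{cu}$, and they intersect in the orbits of $\phi_t$ \cite[Theorem B]{Mar}. As $f$ commutes with $f^k$, it preserves these foliations and permutes the orbits. Since $\pi_1(M)$ has trivial center, $p\mapsto\widetilde\phi_{t(p)}(p)$ is the only lift of $f^k$ which commutes with $\pi_1(M)$. It therefore commutes with the lifts of $f$. As it moves every point forward along its orbit, $f$ preserves the direction of the orbits. Take $h=\mathrm{id}$ and $\beta=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
Theorem \ref{teoB} provides a topological Anosov flow on $M$. It is transitive because $M$ is atoroidal \cite{Bru,Mos}, so Theorem \ref{t.shannon} gives a smooth Anosov flow.
\end{proof}

\section{Seifert manifolds: Proof of Theorem C}\label{s.seifert}

Choose $G_0$ so that $\mt/\Gamma$ is an orientable circle bundle over a closed orientable surface $\Sigma$ of genus at least two, and so that the class $Z\in\Gamma$ of the fiber is central in $G_0$. The action of $F$ on $\Sigma$ is still pseudo-Anosov. Under this hypothesis the Burago--Ivanov branching foliations are \emph{horizontal} \cite[\S3]{HaPS}: their approximating foliations are isotopic to foliations transverse to the fibers. Their leaf spaces are then lines on which $Z$ has no fixed point, so they are translated. By Theorem \ref{teoD}, it remains to show that the strong leaves diverge.

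Let $\rho:\mt\to\widetilde\Sigma$ be the projection. Let $\varphi$ be the lift of a pseudo-Anosov homeomorphism which acts on $\pi_1(\Sigma)$ as $F$ does. Its transverse measures define $\pi_1(\Sigma)$-invariant pseudo-distances $d_+$ and $d_-$ on $\widetilde\Sigma$, which $\varphi$ multiplies by $\lambda>1$ and $\lambda^{-1}$ respectively. Their sum is a proper distance, quasi-isometric to the hyperbolic one \cite{FLP,Han}. By equivariance, $\rho\circ F^{\pm1}$ is within some distance $b$ of $\varphi^{\pm1}\circ\rho$. Hence, for all $p,z\in\mt$,
\[
d_+(\rho Fp,\rho Fz)\ \ge\ \lambda\,d_+(\rho p,\rho z)-2b .
\]
If $p\in s(z)$, then $d_+(\rho F^np,\rho F^nz)$ stays bounded as $n\to+\infty$. This forces $d_+(\rho p,\rho z)\le 2b/(\lambda-1)$. Using $F^{-1}$, we find in the same way that $d_-(\rho q,\rho z)\le 2b/(\lambda-1)$ for $q\in u(z)$.

If moreover $d(p,q)\le r$, the triangle inequality bounds $d_-(\rho p,\rho z)$ in terms of $r$. So $\rho p$ is at bounded distance from $\rho z$, and $p$ is at bounded distance from some $Z^nz$. Lemma \ref{l.height}(iii) now bounds $d(z,p)$, and hence $d(z,q)$. \qed

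\begin{thebibliography}{BFFP2}
\small

\bibitem[Arm]{Arm} S. Armentrout, \emph{Cellular decompositions of 3-manifolds that yield 3-manifolds}, Mem. Amer. Math. Soc. 107 (1971).

\bibitem[Bar]{Bar} T. Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems 15 (1995).

\bibitem[BaFP]{BaFP} T. Barbot, S. Fenley, R. Potrie, \emph{On transverse $\R$-covered minimal foliations}, arXiv:2501.14489.

\bibitem[BFFP1]{BFFP1} T. Barthelm\'e, S. Fenley, S. Frankel, R. Potrie, \emph{Partially hyperbolic diffeomorphisms homotopic to the identity in dimension 3, Part I: The dynamically coherent case}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem[BFFP2]{BFFP2} T. Barthelm\'e, S. Fenley, S. Frankel, R. Potrie, \emph{Partially hyperbolic diffeomorphisms homotopic to the identity in dimension 3, Part II: Branching foliations}, Geom. Topol. 27 (2023); arXiv:2008.04871.

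\bibitem[BFP]{BFP} T. Barthelm\'e, S. Fenley, R. Potrie, \emph{Collapsed Anosov flows and self orbit equivalences}, Comment. Math. Helv. 98 (2023).

\bibitem[BGHP]{BGHP} C. Bonatti, A. Gogolev, A. Hammerlindl, R. Potrie, \emph{Anomalous partially hyperbolic diffeomorphisms III: Abundance and incoherence}, Geom. Topol. 24 (2020).

\bibitem[BW]{BW} C. Bonatti, A. Wilkinson, \emph{Transitive partially hyperbolic diffeomorphisms on 3-manifolds}, Topology 44 (2005).

\bibitem[BM]{BM} J. Bowden, T. Massoni, \emph{Topological invariance of Liouville structures for taut foliations and Anosov flows}, arXiv:2510.15325.

\bibitem[BH]{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bru]{Bru} M. Brunella, \emph{Separating the basic sets of a nontransitive Anosov flow}, Bull. London Math. Soc. 25 (1993).

\bibitem[BI]{BI} D. Burago, S. Ivanov, \emph{Partially hyperbolic diffeomorphisms of 3-manifolds with abelian fundamental groups}, J. Mod. Dyn. 2 (2008).

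\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach, V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[Fen]{Fen} S. Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. 139 (1994).

\bibitem[FP]{FP} S. Fenley, R. Potrie, \emph{Partial hyperbolicity and pseudo-Anosov dynamics}, Geom. Funct. Anal. 34 (2024); arXiv:2102.02156.

\bibitem[FP2]{FP2} S. Fenley, R. Potrie, \emph{Transverse minimal foliations on unit tangent bundles and applications}, arXiv:2303.14525.

\bibitem[FP3]{FP3} S. Fenley, R. Potrie, \emph{Intersection of transverse foliations in 3-manifolds: Hausdorff leafspace implies leafwise quasi-geodesic}, arXiv:2310.05176.

\bibitem[FP4]{FP4} S. Fenley, R. Potrie, \emph{Partially hyperbolic diffeomorphisms, ergodicity, and transverse foliations in dimension 3}, arXiv:2510.15176.

\bibitem[HaPS]{HaPS} A. Hammerlindl, R. Potrie, M. Shannon, \emph{Seifert manifolds admitting partially hyperbolic diffeomorphisms}, J. Mod. Dyn. 12 (2018); arXiv:1701.01196.

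\bibitem[Han]{Han} M. Handel, \emph{Global shadowing of pseudo-Anosov homeomorphisms}, Ergodic Theory Dynam. Systems 5 (1985).

\bibitem[IM]{IM} T. Inaba, S. Matsumoto, \emph{Nonsingular expansive flows on 3-manifolds and foliations with circle prong singularities}, Japan. J. Math. 16 (1990).

\bibitem[Mar]{Mar} S. Martinchich, \emph{Global stability of discretized Anosov flows}, J. Mod. Dyn. 19 (2023); arXiv:2204.03825.

\bibitem[Mos]{Mos} L. Mosher, \emph{Dynamical systems and the homology norm of a 3-manifold, I}, Duke Math. J. 65 (1992).

\bibitem[Mun]{Mun} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960).

\bibitem[Nav]{Nav} A. Navas, \emph{Groups of circle diffeomorphisms}, University of Chicago Press, 2011.

\bibitem[Pat]{Pat} M. Paternain, \emph{Expansive flows and the fundamental group}, Bol. Soc. Brasil. Mat. 24 (1993).

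\bibitem[Sha]{Sha} M. Shannon, \emph{Hyperbolic models of transitive topologically Anosov flows in dimension three}, arXiv:2108.12000.

\bibitem[Thu]{Thu} W. Thurston, \emph{Three-manifolds, foliations and circles, I}, arXiv:math/9712268.

\bibitem[Zeg]{Zeg} A. Zeghib, \emph{Sur les feuilletages g\'eod\'esiques continus des vari\'et\'es hyperboliques}, Invent. Math. 114 (1993).

\end{thebibliography}

\end{document}
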